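\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Fock-state delay without pulse distortion in cavity induced transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that cavity induced transparency can delay every Fock component of a pulse by a different time while leaving its temporal mode intact. With the excited states eliminated, the multiphoton scattering matrix is exactly the transition kernel of a classical trapping process, for any photon number, optical depth and cavity loss. The usual set-up turns out to have an error floor that no choice of parameters removes. The floor disappears if the cavity-coupled atoms form a smooth, dilute admixture to an ordinary slow-light medium. For any fixed maximum photon number the infidelity then falls as $C^{-4/9}$ with the single-atom cooperativity $C$, and no resonant medium of this kind does better.
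\end{abstract}

\maketitle

Sorting a travelling pulse by photon number is a basic task of photonic information processing. If the sorted components are to interfere afterwards, each has to leave in a single, known temporal mode. Here we describe a passive medium that achieves this for any prescribed range of photon numbers, and we determine the smallest error with which it can operate.

The medium relies on cavity induced transparency (CIT), in which a cavity mode takes over the role of the control laser of electromagnetically induced transparency (EIT) \cite{RMP,Field,Tanji}. Every probe photon inside the ensemble deposits a photon in the cavity and so speeds up all the others. Nikoghosyan and Fleischhauer \cite{NF} predicted that each Fock component therefore emerges as a copy of the input pulse with its own delay. They set aside the transients at entry and exit. Lauk and Fleischhauer \cite{LF} derived the $n$-photon velocity in an infinite medium, found numerically that the transients deform a two-photon pulse, and explained why. Manzoni, Chang and Douglas \cite{MCD} simulated stronger pulses, including loss and distortion.

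Number-dependent delays also occur for photon bound states in chiral waveguides \cite{Mahmoodian,Caltech}. These states are correlated in time, and a Fock state of a single mode splits into several scattering channels. Emitter-based sorters distinguish one photon from two \cite{Witthaut,Yang,Nielsen}, in recent proposals with preservation of the mode \cite{Pettersson,Chang}, and a Floquet scheme sorts up to three photons stored in resonators \cite{Ahmadi}. We know of no earlier proof that a passive medium can separate arbitrarily many Fock components of a pulse, each in the input mode, with vanishing error. We will first solve the CIT scattering problem, then construct such a medium, and finally prove a matching lower bound on its error.

Consider a probe $\hat E(z)$ that crosses two species of resonant $\Lambda$ atoms in $0\le z\le L$. The second leg of species $A$ is driven by a constant laser with Rabi frequency $\Omega$. That of species $B$ couples with uniform strength $G$ to an initially empty cavity mode $\hat a$. With many more atoms than photons, the optical and spin coherences $\hat P_\mu,\hat S_\mu$ ($\mu=A,B$) are Bose fields. For $\hbar=c=1$,
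\begin{align}
\hat H={}&-i\!\int\! dz\,\hat E^\dagger\partial_z\hat E-\!\int\! dz\,\Big[\hat P_A^\dagger(g_A\hat E-\Omega\hat S_A)\nonumber\\
&+\hat P_B^\dagger(g_B\hat E-G\hat a\hat S_B)+\mathrm{H.c.}\Big].
\end{align}
The collective couplings $g_\mu(z)$ follow the square roots of the densities. The amplitudes $\hat P_\mu$ and $\hat a$ decay at rates $\Gamma$ and $\kappa$. We put
\begin{equation}
r_\mu=\frac{g_\mu^2}{\Gamma},\quad \lambda_A=\frac{\Omega^2}{\Gamma},\quad\lambda_B=\frac{G^2}{\Gamma},\quad C=\frac{\lambda_B}{\kappa},
\end{equation}
so that $d_\mu=\int r_\mu dz$ is the optical depth of species $\mu$. The set-up of Ref.~\cite{NF} has $r_A=0$ and a negligible vacuum transit time.

The input has at most $M$ photons, $M\ge2$, in the mode $f(t)=(2\pi T^2)^{-1/4}e^{-t^2/4T^2}$. We assume $\Gamma\gg\Omega,G\sqrt M,1/T$ and eliminate $\hat P_\mu$ adiabatically. The result is a master equation with jump operators $\sqrt{2\kappa}\,\hat a$ and $\sqrt2\,\hat L_\mu(z)$, where
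\begin{equation}
\hat L_A=\sqrt{r_A}\hat E-\sqrt{\lambda_A}\hat S_A,\quad
\hat L_B=\sqrt{r_B}\hat E-\sqrt{\lambda_B}\,\hat a\hat S_B.
\label{model}
\end{equation}
This is our model. In particular we do not assume that the system stays in a dark state.

Each jump lowers the total number of probe photons, $A$ excitations and cavity photons. The $n$-photon output of an $n$-photon input is therefore given by the evolution without jumps, whose scattering operator we call $S$. Let $|n,\tau_n\rangle$ be the Fock state of the mode $f(t-\tau_n)$. We define the error by
\begin{equation}
\epsilon_n=1-\langle n,\tau_n|S|n,0\rangle .
\end{equation}
The matrix element will turn out to be positive. If all $\epsilon_n\le\epsilon$, any input $\sum_n\alpha_n|n,0\rangle$ is mapped to $\sum_n\alpha_n|n,\tau_n\rangle$ with fidelity at least $(1-\epsilon)^2$. We measure the resolution by $R=|\tau_1-\tau_2|/T$ and take $R\ge1$.

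We now compute $S$. Give excitation $j$ a position $z_j$ and a label $\sigma_j\in\{E,A,B\}$. Without jumps, the cavity photon number equals the number $m$ of labels $B$. The generator $-\sum_\mu\int dz\,\hat L_\mu^\dagger\hat L_\mu-\kappa\hat a^\dagger\hat a$, together with free propagation, gives for the symmetric wave function
\begin{align}
&\Big(\partial_t+\sum_{j:\sigma_j=E}\partial_{z_j}+\kappa m\Big)\psi_\sigma\nonumber\\
&\qquad=\sum_{\sigma'}\Big(\sqrt{k_{\sigma\sigma'}k_{\sigma'\sigma}}\,\psi_{\sigma'}-k_{\sigma\sigma'}\psi_\sigma\Big).
\label{wave}
\end{align}
The rate $k_{\sigma\sigma'}$ from $\sigma$ to $\sigma'$ is nonzero only if a single label changes, and equals
\begin{equation}
E\to\mu:\ r_\mu(z_j),\quad A\to E:\ \lambda_A,\quad B\to E:\ m\lambda_B.
\label{rates}
\end{equation}
The factor $m$ comes from the term $\lambda_B\hat a^\dagger\hat a\,\hat S_B^\dagger\hat S_B$. These rates obey detailed balance with respect to
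\begin{equation}
w_\sigma=\frac1{m!}\prod_{j:\sigma_j\ne E}\frac{r_{\sigma_j}(z_j)}{\lambda_{\sigma_j}}.
\end{equation}
Moreover, $w_\sigma$ does not depend on the positions of the photons, so it commutes with the derivatives in (\ref{wave}). For $\varrho_\sigma=\sqrt{w_\sigma}\psi_\sigma$ the right-hand side of (\ref{wave}) thus becomes $\sum_{\sigma'}(k_{\sigma'\sigma}\varrho_{\sigma'}-k_{\sigma\sigma'}\varrho_\sigma)$.

This is the master equation of $n$ classical walkers. They move at unit speed, are trapped and released at the rates (\ref{rates}), and are killed at rate $\kappa m$. Outside the medium $\varrho=\psi$. Hence
\begin{equation}
\langle\varphi|S|\psi\rangle=\int\! d^nt\;\psi(\bm t)\,\mathbb E\Big[\varphi^*(\bm t')\,e^{-\kappa\int m\,dt}\Big],
\label{exact}
\end{equation}
where $\mathbb E$ averages over walks that enter at times $\bm t=(t_1,\dots,t_n)$ and leave at times $\bm t'$. Equation (\ref{exact}) is exact for all $n$, all density profiles and all $\kappa$. For one walker the process is the Giddings--Eyring model of chromatography \cite{Giddings}. For several it is a network of symmetric queues, with the familiar product-form weight \cite{Kelly}.

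Apply this first to the set-up of Ref.~\cite{NF}, in the limit $\kappa\to0$, $d_B\to\infty$ with $\tau_B=d_B/\lambda_B\gg nT$ fixed. A lone walker would be trapped for the time $\tau_B$, and $m$ walkers work off this time $m$ times faster. Order the entry times and let $\bar t$ be their mean. Walker $k$ gains a lead $k(t_{k+1}-t_k)$ over the next one, and this lead is used up at speed $n-k$. Thus
\begin{equation}
t_1'=\bar t+\frac{\tau_B}{n},\qquad t'_{k+1}-t'_k=\frac{k}{n-k}(t_{k+1}-t_k).
\label{sharp}
\end{equation}
The deformation does not diminish as $\tau_B$ grows. For $n=2$ the mean time is shifted by $\tau_B/2+|t_1-t_2|/2$, the effect seen in Ref.~\cite{LF}. A Gaussian integral gives, at the best $\tau_2$,
\begin{equation}
1-\epsilon_2=\tfrac{2}{\sqrt5}\max_x e^{-4x^2}(1+\mathrm{erf}\,x)\approx0.958,
\end{equation}
a fidelity of $0.92$. For $n\to\infty$ the fidelity tends to zero. Indeed, (\ref{sharp}) shrinks the interval between the first two quartiles of the photon times and stretches the next one, whereas in any delayed Gaussian pulse their ratio tends to one.

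To avoid this, the interaction has to be switched on gradually. Introduce the group index $\nu(z)=1+r_A/\lambda_A+r_B/\lambda_B$ and the coordinate $du=\nu\,dz$, in which the medium is $0\le u\le\tau$. Let
\begin{equation}
q=\frac{r_A}{\nu\lambda_A},\qquad p=\frac{r_B}{\nu\lambda_B},\qquad \tau_B=\int p\,du .
\end{equation}
Here $p$ is the cavity-dressed fraction of a single polariton. In a slow-light medium of $B$ atoms alone, $p\approx1$ whatever the density, so tapering the cloud does not help. With both species we can choose
\begin{equation}
p(u)=p_0\sin^4(\pi u/\tau),\quad Mp_0\le c_0,\quad\lambda_A\ge\lambda_B/p_0,
\label{design}
\end{equation}
where $c_0\le1/2$ is a small numerical constant. Any constant $\nu\ge2$ inside the medium realizes this profile, with $r_B=\nu\lambda_Bp$ and $r_A=\lambda_A(\nu-1-\nu p)$. An interaction that is smooth on the scale of the pulse also underlies the Kerr theory of Rydberg polaritons \cite{Bienias}. Below, $O(\cdot)$ hides numerical constants only, and $n\le M$.

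Write $w_\sigma d^nz=\pi_\sigma d^nu$. Then $\pi_\sigma$ is $1/m!$ times one factor $1/\nu_j$, $q_j$ or $p_j$ for each walker, according to its label, with $p_j=p(u_j)$ and so on. Let $Z=\sum_\sigma\pi_\sigma$, and let $Z_j$ be the same sum with walker $j$ omitted. Both depend on the $p_k$ only, and $(1-p_j)Z_j\le Z\le Z_j$. We will compare the true state with the dark state $\sqrt{w_\sigma}\,\phi(\bm u,t)$ that has the same input $\psi=\prod_jf(t_j)$ and obeys
\begin{equation}
\partial_t\phi+\sum_jv_j\partial_j\phi=0,\qquad v_j=Z_j/Z\ge1,
\label{flow}
\end{equation}
with $\partial_j=\partial/\partial u_j$. Since $\partial_jZ_j=0$, the flow $\dot{\bm u}=\bm v$ preserves $Z\,d^nu$. For constant $p$ it reproduces the velocities of Ref.~\cite{LF}.

Photons that enter together stay together and are delayed by
\begin{equation}
\tau_n=\int_0^\tau\! du\,\frac{Z^{(n)}}{Z^{(n-1)}},\quad Z^{(n)}=(1-p)^nL_n\Big(\frac{-p}{1-p}\Big),
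\label{delay}
\end{equation}
with Laguerre polynomials $L_n$. To estimate these and later quantities, expand $Z=\sum_ka_ke_k(p_1,\dots,p_n)$ in elementary symmetric polynomials. The coefficients $a_k=\sum_i(-1)^{k-i}\binom ki/i!$ satisfy $a_0=1$, $a_1=0$, $a_2=-1/2$ and $|a_k|\le2^k$. The first difference of $Z^{(n)}$ in $n$ is therefore $O(np^2)$, and the second is $-\frac12p^2[1+O(np)]$. It follows that
\begin{equation}
\begin{gathered}
\tau_1-\tau_2=\tfrac12\!\int\! p^2du=\tfrac{35}{256}p_0^2\tau=RT,\\
\tau_n-\tau_{n+1}=RT[1+O(np_0)]\ge RT/2 .
\end{gathered}
\label{spacing}
\end{equation}
The Fock components leave at nearly equal intervals.

Next we bound the deformation caused by the flow. Put $\theta=np_0^2$. The same expansion gives $v_j-1=O(\theta)$ for complex $|p_k|\le2p_0$. By Cauchy's estimates, the derivatives with respect to $\bm u$ obey
\begin{equation}
\|D\bm v\|=O(\theta/\tau),\qquad\|D^2\bm v\|=O(\theta/\tau^2)
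\end{equation}
in the maximum norm. The derivatives of $v_j$ vanish unless walker $j$ is in the medium, which lasts at most $\tau$. Hence $\int\|D\bm v\|dt=O(n\theta)=O(1)$, and Gronwall's inequality bounds the first variation of the flow by a constant. Integrating each component of the variational equations over the stay of its own walker now shows that this variation differs from the identity by $O(\theta)$, forwards and backwards in time. With Gronwall's inequality once more, the second variation is $O(\theta/\tau)$. For the exit times $t_j'=t_j+\tau_n+\delta_j(\bm t)$ this means
\begin{equation}
\bm\delta(0)=0,\quad\|D\bm\delta\|=O(\theta),\quad\|D^2\bm\delta\|=O(\theta/\tau).
\end{equation}

The essential point is that $\bm\delta$ has no linear term. Along the trajectory with $\bm t=0$, the matrix $D\bm v$ commutes with all permutations of the walkers. The matrix $\partial\bm t'/\partial\bm t$ therefore acts as a positive scalar on vectors with zero sum. It fixes $(1,\dots,1)$ by time-translation invariance. Its determinant is one, because $Z=1$ outside the medium. So it is the identity, and $|\bm\delta|_\infty=O(\theta|\bm t|_\infty^2/\tau)$.

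As the map $\bm t\mapsto\bm t'$ preserves volume, the distance between the dark-state output and $|n,\tau_n\rangle$ is
\begin{equation}
\mathcal D=\|\psi(\bm t+\bm\delta)-\psi(\bm t)\|\le\!\int_0^1\!\!dx\,\|\bm\delta\cdot\nabla\psi(\bm t+x\bm\delta)\|.
\end{equation}
For small $c_0$, the substitution $\bm y=\bm t+x\bm\delta$ is one-to-one, has Jacobian at least $[1-O(\theta)]^n\ge1/2$, and satisfies $|\bm t|_\infty\le2|\bm y|_\infty$. Using $|\bm y|_\infty^4\le\sum_ky_k^4$ we have $\||\bm y|_\infty^2\partial_j\psi\|=O(\sqrt n\,T)$. With (\ref{spacing}),
\begin{equation}
\mathcal D^2=O\big(n^3\theta^2T^2/\tau^2\big)=O\big(n^5p_0^8/R^2\big).
\label{dist}
\end{equation}

It remains to control the departure from the dark state. Write the true solution, which is real, as $\psi_\sigma=\sqrt{w_\sigma}\chi_\sigma$. By (\ref{wave}), the total loss probability is
\begin{equation}
\ell=2\int dt\,d^nu\,\Big(\mathcal E+\kappa\sum_\sigma\pi_\sigma m\chi_\sigma^2\Big),
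\label{loss}
\end{equation}
where
\begin{equation}
\mathcal E=\sum_{j,\hat\sigma}\hat\pi\big[\lambda_Aq_j(\chi_E-\chi_A)^2+\lambda_Bp_j(\chi_E-\chi_B)^2\big].
\end{equation}
Hats refer to the walkers other than $j$, and the subscript of $\chi$ is the label of walker $j$. We need the inequality
\begin{equation}
\sum_\sigma\pi_\sigma(\chi_\sigma-\bar\chi)^2\le\mathcal E/\lambda_B,\qquad\bar\chi=\sum_\sigma\pi_\sigma\chi_\sigma/Z.
\label{gap}
\end{equation}
It says that the label process at fixed positions has a spectral gap of at least $\lambda_B$.

We prove (\ref{gap}) by path coupling \cite{Coupling}. By continuity we may take all $r_\mu(z_j)>0$. For each walker, give the link $E$--$B$ length $1$ and the link $E$--$A$ length $r_B/r_A$. Take two configurations that differ across one link of walker $j$. Let walker $j$ jump independently in the two, and let the others jump together as far as possible.

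The jumps of walker $j$ out of $E$ change the mean distance at the rates $-r_B$ and $+r_B$, which cancel. For a link $E$--$A$, only the release from $A$ is left, which contracts the distance at rate $\lambda_A\ge\lambda_B$. For a link $E$--$B$ with $m$ other labels $B$, the discrepancy heals at rate $(m+1)\lambda_B$, and new ones appear at rate $m\lambda_B$. The net contraction rate is $\lambda_B$. Now take a nonconstant eigenfunction and a link on which its Lipschitz constant is attained. Its difference across that link decays at least as fast as the distance. Its decay rate is thus at least $\lambda_B$, which proves (\ref{gap}).

Consider the overlap $I(t)=\int d^nu\sum_\sigma\pi_\sigma\phi\chi_\sigma$, with $I(-\infty)=1$. In its derivative the label changes drop out by detailed balance. Integration by parts and (\ref{flow}) give
\begin{equation}
\dot I=\int d^nu\sum_\sigma\pi_\sigma\chi_\sigma\Big[\sum_j(J_j+J_j')\partial_j\phi-\kappa m\phi\Big].
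\label{overlap}
\end{equation}
With $\eta_j=1_{\sigma_j=B}$, we have split $\nu_j1_{\sigma_j=E}-v_j$ into
\begin{equation}
\begin{aligned}
J_j&=\nu_j1_{\sigma_j=E}-1-(m-1)\eta_j,\\
J_j'&=(m-1)\eta_j-(v_j-1).
\end{aligned}
\end{equation}
Summing over the label of walker $j$,
\begin{equation}
\sum_\sigma\pi_\sigma J_j\chi_\sigma=\sum_{\hat\sigma}\hat\pi\big[q_j(\chi_E-\chi_A)+p_j(\chi_E-\chi_B)\big].
\label{Jsum}
\end{equation}
By the Cauchy--Schwarz inequality, the $J$ terms in the integrand of (\ref{overlap}) are at most $\sqrt{\mathcal EK}$ in modulus, where
\begin{equation}
K=\sum_jZ_j\Big(\frac{q_j}{\lambda_A}+\frac{p_j}{\lambda_B}\Big)(\partial_j\phi)^2 .
\end{equation}

Both $J_j+J_j'$ and, by (\ref{Jsum}), $J_j$ have zero mean with weight $\pi$. So $J_j'$ has zero mean too. Bounding a variance by a second moment, and using $(\sum_j\eta_j\partial_j\phi)^2\le m\sum_j\eta_j(\partial_j\phi)^2$, we find
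\begin{equation}
\sum_\sigma\pi_\sigma\Big(\sum_jJ_j'\partial_j\phi\Big)^2\le\sum_jp_j(\partial_j\phi)^2\sum_{\hat\sigma}\hat\pi\hat m^2 .
\end{equation}
Detailed balance gives $\sum_\sigma\pi_\sigma m^2=\sum_kp_kZ_k\le2np_0Z\le Z$, and likewise $\sum_{\hat\sigma}\hat\pi\hat m^2\le Z_j$. By (\ref{gap}), the $J'$ terms are then also at most $\sqrt{\mathcal EK}$. For the cavity term we use $\sum_\sigma\pi_\sigma m\le\sum_jp_jZ_j$. A final Cauchy--Schwarz inequality and (\ref{loss}) yield $1-I(\infty)\le\sqrt{\ell\Lambda/2}$, with
\begin{equation}
\Lambda=\int dt\,d^nu\,\Big(4K+\kappa\phi^2\sum_jp_jZ_j\Big).
\end{equation}
But $\ell\le1-I(\infty)^2\le2[1-I(\infty)]$. Hence $1-I(\infty)\le\Lambda$.

We evaluate $\Lambda$ along the trajectories of the flow, on which $Z_j\,d^nu\,dt=d^nt\,du_j$. Our bound on the first variation gives $|\partial_j\phi|\le|\partial_j\psi|+O(\theta)\sum_k|\partial_k\psi|$. The right side is taken at the entry times and has norm $O(1/T)$. Therefore
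\begin{equation}
\Lambda=O\Big(\frac{n\tau}{\lambda_AT^2}+\frac{n\tau_B}{\lambda_BT^2}+n\kappa\tau_B\Big).
\end{equation}
We choose $T=(\lambda_B\kappa)^{-1/2}$. By (\ref{design}), (\ref{spacing}) and $\tau_B=3p_0\tau/8$, each term is then $O(nR/p_0\sqrt C)$.

Complete $S\psi$ to a unit vector by adding an orthogonal component of squared norm $\ell$. The triangle inequality gives $\epsilon_n\le\mathcal D^2+2\Lambda$, that is,
\begin{equation}
\epsilon_n=O\Big(\frac{nR}{p_0\sqrt C}+\frac{n^5p_0^8}{R^2}\Big).
\end{equation}
With $p_0=\min\{c_0/M,\;R^{1/3}M^{-4/9}C^{-1/18}\}$ we arrive at our main result,
\begin{equation}
\max_{n\le M}\epsilon_n=O\Big(\frac{M^{13/9}R^{2/3}}{C^{4/9}}+\frac{M^2R}{C^{1/2}}\Big).
\label{main}
\end{equation}
One static medium thus applies the delays (\ref{delay}) to all $n\le M$ at once, and its error, including all losses, vanishes as $C\to\infty$. By (\ref{spacing}), time windows of width $RT/2$ around the $\tau_n$ are disjoint. The state $|n,\tau_n\rangle$ has a photon outside its window with probability at most $ne^{-R^2/32}$, so $R$ need only grow logarithmically with the desired accuracy.

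We now show that no other densities, laser strength, pulse length or target delays improve on (\ref{main}) in $R$ and $C$. The argument starts from (\ref{exact}) and assumes neither adiabaticity nor (\ref{design}). Set $T=1$, and suppose that $\epsilon_1,\epsilon_2\le\epsilon$, with $\epsilon$ below a small numerical constant.

Let a lone walker spend the time $U$ in the medium, of which $X$ is spent in state $B$. Then $X$ is independent of $U-X$ and is a Poisson sum of exponential waiting times,
\begin{equation}
\mathbb E\,e^{-yX}=\exp\Big(-\frac{d_By}{\lambda_B+y}\Big).
\label{laplace}
\end{equation}
Its mean is $\tau_B=d_B/\lambda_B$ and its variance is $2d_B/\lambda_B^2$. Equation (\ref{exact}) reads
\begin{equation}
1-\epsilon_1=\mathbb E\,e^{-\kappa X-(U-\tau_1)^2/8}.
\label{one}
\end{equation}
Dropping the second term of the exponent gives $1-\epsilon\le e^{-d_B/(C+1)}$. Dropping the first and passing to Fourier space gives $1-\epsilon\le\int d\omega\,|\tilde f|^2e^{-d_B\omega^2/(\lambda_B^2+\omega^2)}$, where $|\tilde f|^2$ is the normalized spectrum. A fixed fraction of it lies at $|\omega|\ge1/2$. Hence
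\begin{equation}
d_B=O\big(\epsilon(1+C)\big),\qquad d_B=O\big(\epsilon(1+\lambda_B^2)\big).
\label{dbound}
\end{equation}

For two walkers, give each an independent lone history. Let $\xi_j(x)=1$ if walker $j$ is in $B$ at time $x$ of its own clock, and $\xi_j(x)=0$ otherwise. The rates (\ref{rates}) are reproduced if both clocks run twice as fast whenever both walkers are in $B$. The clock difference $s=t_1-t_2$ is conserved, and so, exactly,
\begin{equation}
t_j'=t_j+U_j-Y(s),\quad Y(s)=\tfrac12\!\int\! dx\,\xi_1(x)\xi_2(x+s).
\end{equation}
Insert this in (\ref{exact}), drop the cavity loss and integrate over the mean entry time. With the normalized function $b(s)\propto e^{-s^2/8}$ and $\bar U=(U_1+U_2)/2$,
\begin{equation}
1-\epsilon\le\mathbb E\!\int\! ds\,b(s)\,b(s+U_1-U_2)\,e^{-(\bar U-\tau_2-Y)^2/4}.
\end{equation}
From now on let $s$ be random with density $b^2$. Bounding the product of the two $b$'s by the mean of their squares gives $\mathbb E\min\{1,(\bar U-\tau_2-Y)^2\}=O(\epsilon)$. Equation (\ref{one}) gives the same bound for $U_j-\tau_1$. Since $Y\ge0$, we must have $\tau_1-\tau_2=+R$, and
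\begin{equation}
\mathbb E\min\{1,(Y-R)^2\}=O(\epsilon).
\label{flat}
\end{equation}
As $Y\le X_1/2$, it follows that $X_1\ge R$ with probability at least $1/2$. Thus $\tau_B\ge R/2$ and $d_B\ge\ln2$. Then (\ref{dbound}) forces $C,\lambda_B\ge1$, and
\begin{equation}
\mathrm{Var}X=O(\epsilon),\qquad R/2\le\tau_B=O(\epsilon\sqrt C).
\label{tb}
\end{equation}

This already settles the set-up of Ref.~\cite{NF} for all parameter values. There $\xi_j$ is the indicator of $[0,X_j]$, and $Y(s)$ is a trapezoid with slopes $\pm1/2$ and a top of width $|X_1-X_2|$. By (\ref{tb}), this width is $O(\sqrt\epsilon)$ with probability at least $3/4$. In that case $Y-R=O(\sqrt\epsilon)$ holds only on a set of $s$ of length $O(\sqrt\epsilon)$. But by (\ref{flat}) it holds with probability at least $1/2$, which is impossible for small $\epsilon$. The error of that set-up therefore exceeds a positive numerical constant, whatever the optical depth and cooperativity.

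For a general medium, let $\bar Y(s)$ be the average of $Y(s)$ over the histories. The event $|Y-R|>1$ has probability $O(\epsilon)$, and on it $|Y-R|\le3\tau_B+|X_1-\tau_B|$. Equations (\ref{flat}) and (\ref{tb}) then give
\begin{equation}
\int ds\,b^2\,|\bar Y-R|=O(\zeta),\qquad\zeta=\sqrt\epsilon+\epsilon\tau_B .
\label{mean}
\end{equation}
Because the histories are independent, $\bar Y$ is half the autocorrelation of $\mathbb E\xi$, a nonnegative function with integral $\tau_B$. Hence $\bar Y=\int d\omega\,\rho(\omega)\cos\omega s$ with $0\le\rho\le\tau_B^2/4\pi$. Integrate $\bar Y-R$ against $e^{-s^2/2}$ and $(1-s^2)e^{-s^2/2}$, both of which are $O(b^2)$. By (\ref{mean}),
\begin{equation}
\begin{aligned}
\int d\omega\,\rho\,e^{-\omega^2/2}&=R+O(\zeta),\\
\int d\omega\,\rho\,\omega^2e^{-\omega^2/2}&=O(\zeta).
\end{aligned}
\end{equation}
Splitting the first integral at $|\omega|=\omega_0$ gives $R=O(\zeta+\omega_0\tau_B^2+\zeta/\omega_0^2)$. We take $\omega_0=(\zeta/\tau_B^2)^{1/3}$, which is $O(1)$, and use (\ref{tb}) to obtain
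\begin{equation}
R^3=O(\tau_B^4\zeta)=O\big(\epsilon^{9/2}C^2+\epsilon^6C^{5/2}\big).
\end{equation}
For $C\ge R^6$ this implies $R^{2/3}C^{-4/9}=O(\epsilon)$. For $C\le R^6$ the bound $RC^{-1/2}=O(\epsilon)$ from (\ref{tb}) is the stronger one. Altogether, with a numerical constant $c_1>0$,
\begin{equation}
\max(\epsilon_1,\epsilon_2)\ge c_1\min\Big\{1,\;\frac{R^{2/3}}{C^{4/9}}+\frac{R}{C^{1/2}}\Big\}.
\label{lower}
\end{equation}
For every fixed $M$ this matches (\ref{main}) in both $R$ and $C$. We do not claim that the powers of $M$ are optimal.

The requirements are demanding. At fixed $M$ and $R$, the design with $\lambda_A=\lambda_B/p_0$ has $d_B\propto C^{5/9}$ and $d_A\propto C^{2/3}$. Even with all prefactors set to one, an error of $10^{-2}$ calls for $C\approx3\times10^4$. This points to a long-lived microwave mode on the control transition, as suggested in Ref.~\cite{NF}. Our bounds hold within the model (\ref{model}), which leaves out detunings, spin dephasing, atomic saturation, a spatial variation of $G$, and the regime $G\gtrsim\Gamma$. In particular, (\ref{lower}) does not constrain actively switched media or other kinds of sorter.

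In summary, multiphoton propagation under CIT maps exactly onto a classical trapping process. In the original set-up the Fock components are deformed by an amount that no optical depth or cooperativity removes. Grading the cavity-dressed fraction of the polariton eliminates the deformation for all photon numbers at once, and yields a coherent number-dependent delay line whose error has the optimal order $C^{-4/9}$.

\end{document}
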